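# Monopoly Insurance with Random Losses under Expected Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Stiglitz's monopoly insurance problem for expected-utility agents who are privately informed about both the frequency and the size of their losses. There is a continuum of risk types, and the insurer may offer any nondecreasing indemnity schedule. Under regularity conditions on primitives, the optimal menu is unique, separates all insured types, and cannot be improved by lotteries. Each contract equates inverse marginal utility to an affine function of the score of the loss distribution, except on layers that are left uninsured. The curvature of the score determines where deductibles, coinsurance and coverage limits appear. The main step is a proof that the first-order approach is valid despite wealth effects and type-dependent ironing.

## 1 Introduction

In the monopoly insurance model of Stiglitz (1977), an agent knows her probability of suffering a loss of a fixed size. A contract then consists of two numbers, and a deductible, a coinsurance rate and a coverage limit are indistinguishable. These provisions differ only when losses vary in size. But an agent who knows how often she will have a claim may also know something about how large it will be. Which menu should the insurer offer her?

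Gershkov, Moldovanu, Strack and Zhang (2023) answer this question, under regularity conditions, after replacing expected utility with Yaari's dual utility. Payoffs then become additive in the premium and linear in coverage. To our knowledge, the question has remained open under expected utility, apart from models with two types or a restricted class of contracts. The difficulty is that contracts are functions, which are not ordered by a single-crossing condition, and that premiums cannot be eliminated from the objective.

This paper solves the expected-utility problem for a continuum of types and general bounded losses. We assume an increasing hazard rate of types, monotone likelihood ratios with suitable curvature, and prudence at most twice risk aversion. The last condition includes constant absolute risk aversion (CARA) and constant relative risk aversion of at least one.

The solution has two stages. First, we fix shadow prices for a type's utility and for its derivative with respect to the type, and find the best contract at those prices. Second, we determine the shadow prices from a differential equation with one free terminal value. Theorem 1, our first main result, shows that this construction produces the unique optimal menu. Types below a cutoff are uninsured, types above it are separated, and only the highest type is fully insured.

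Theorem 2, our second main result, describes the contracts. Their form depends on the *score*, the derivative of the log-likelihood of a loss with respect to the type.

1. **Deductible and coinsurance.** If the score is sufficiently concave in the loss, the agent bears an initial layer and shares the rest with the insurer.
2. **Coinsurance and a limit.** If the score is convex, losses are shared up to a maximum payment.
3. **Deductible, coinsurance and a limit.** If the score jumps at zero and is convex afterwards, a deductible precedes the shared layer.

With logarithmic utility and an affine score, the optimal menu consists of proportional contracts.

The technical contribution is the verification of global incentive compatibility. We prove two implications. If the shadow price of information rents falls with the type, then contracts rotate toward larger losses and the marginal cost of utility falls. Conversely, if the marginal cost of utility falls over all higher types, the hazard rate condition makes the shadow price fall strictly. Together these implications propagate from the highest type downward.

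We also extend the result to lotteries and to other families with monotone likelihood ratios. An example shows that the first-order approach can fail when our curvature conditions are dropped. We do not solve such irregular problems.

**Related literature.** Chade and Schlee (2012) analyze the single-loss model for general type distributions and give conditions for complete sorting. With general losses and two types, Landsberger and Meilijson (1999) relate optimal insurance to likelihood ratios, and Young and Browne (1997) use adverse selection to explain policy provisions. Aryal, Perrigne and Vuong (2015) study menus of deductibles when the size of a claim is independent of the type. We allow a continuum of types that affect claim sizes, and we derive the form of the contract.

The closest paper is Gershkov et al. (2023), who obtain menus of deductibles or of coverage limits. Ghossoub, Li and Shi (2025) and Andraos and Ghossoub (2026) develop the dual-utility model further, and Han and Li (2026) study menus under the expected-value premium principle. In the regular dual-utility model, the sign of a virtual value decides whether a layer is covered fully or not at all. Under expected utility the layers interact and partial coverage arises.

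Several of our tools are classical. The link between inverse marginal utility and the score is familiar from Holmström (1979). Our ironing is that of Mussa and Rosen (1978) and Myerson (1981), performed across losses. Mathematically it is a generalized isotonic regression (Barlow et al., 1972). Jullien (2000) develops multipliers for type-dependent participation constraints. Castro-Pires, Chade and Swinkels (2024) use single crossing of contracts to establish incentive compatibility in a model with moral hazard and adverse selection. The new step is to derive such a crossing property for ironed insurance contracts from conditions on primitives.

Section 2 sets out the model. Sections 3 and 4 contain the two main results, Section 5 the extensions, and Section 6 the conclusion. Proofs not given in the text are in the appendices.

## 2 Model

**Risk Types and Losses.** An agent privately knows her type $\theta\in\Theta=[\underline\theta,\bar\theta]$. Types have distribution $F$ with a positive, continuously differentiable density $f$. Write $\kappa=(1-F)/f$.

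The loss $L$ has a positive density $h_\theta$ with respect to a finite measure $\nu$. The support $\mathcal L$ of $\nu$ is compact, with minimum $0$ and maximum $\bar l>0$. Losses may therefore be discrete, continuous or mixed. Each $h_\theta$ is continuous on $\mathcal L$, except that it may jump at $0$ if $\nu(\{0\})>0$. The map $\theta\mapsto\log h_\theta$ is twice continuously differentiable into the space of bounded functions with the supremum norm.

A dot denotes differentiation with respect to $\theta$ at a fixed loss. The *score* $s_\theta=\partial_\theta\log h_\theta$ satisfies
$$
\mathbb E_\theta[s_\theta]=0,\qquad \mathbb E_\theta[\dot s_\theta]=-\operatorname{Var}_\theta(s_\theta). \tag{1}
$$
We drop the subscript $\theta$ when the type is fixed.

**Preferences.** The agent has wealth $W$ and maximizes expected utility. Her utility $u$ is three times continuously differentiable on an open interval containing $[W-\bar l,\infty)$, with $u'>0>u''$. Let $\psi=1/u'$. The ratio $\psi''/\psi'$ equals twice absolute risk aversion minus absolute prudence. Without insurance she obtains $U_0(\theta)=\mathbb E_\theta[u(W-L)]$.

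**Insurance.** A *contract* is a nondecreasing function $y:\mathcal L\to\mathbb R$, the net payment to the agent. Its premium is $p=-y(0)$, its indemnity is $I(l)=y(l)-y(0)$, and it gives consumption $c(l)=W-l+y(l)$. A *menu* is a jointly measurable family $(y_\theta)_{\theta\in\Theta}$ with consumption in a compact subset of the domain of $u$.

**Timing.** A risk-neutral monopolist posts a menu. The agent chooses a contract or stays uninsured, and the loss is then realized. Staying uninsured is the contract $y=0$. Writing $U(\theta)=\mathbb E_\theta[u(c_\theta)]$, the insurer solves
$$
\max\ \int_\Theta \mathbb E_\theta[-y_\theta]\,f(\theta)\,d\theta
$$
subject to
$$
U(\theta)\ge \mathbb E_\theta[u(c_{\hat\theta})]\quad\text{for all }\theta,\hat\theta, \tag{IC}
$$
$$
U(\theta)\ge U_0(\theta)\quad\text{for all }\theta. \tag{IR}
$$

**Regularity.** We maintain three assumptions.

- **(A1)** $\kappa'<0$.
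- **(A2)** For $l<l'$, the ratio $h_\theta(l')/h_\theta(l)$ is nondecreasing and log-concave in $\theta$. Equivalently, $s_\theta$ is nondecreasing and $\dot s_\theta$ is nonincreasing in the loss. No $s_\theta$ is constant.
- **(A3)** $\psi$ is convex on $[W-\bar l,\infty)$.

We say that *severity ratios are concave* if $h_\theta(l')/h_\theta(l)$ is concave in $\theta$ whenever $0<l<l'$. The economy is *regular* if, in addition to (A1)–(A3), at least one of the following holds.

- **(R1)** For some $K\ge0$, we have $\psi''/\psi'\le K$ on $[W-\bar l,\infty)$, and each $s_\theta$ is a concave function of $\ell_K(l)=\int_0^l e^{-Kr}dr$.
- **(R2)** Severity ratios are concave, and $u(c)=-e^{-\gamma c}$ for some $\gamma>0$.
- **(R3)** Severity ratios are concave, and $\kappa(\theta)s_\theta(\bar l)<1$ for all $\theta$.

**Example 1.** Let $h_\theta(l)\propto e^{\theta T(l)}$ with $T$ nondecreasing and nonconstant. Then (A2) holds. With logarithmic utility, (R1) holds for every concave $T$. For another case, take
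$$
T(l)=\beta\mathbf 1_{\{l>0\}}+\log(1+l/l_0),\qquad \beta\ge0,\ l_0>0.
$$
This includes models in which the type shifts both the chance of an accident and the tail index of a truncated Pareto claim. With constant relative risk aversion $\rho\ge1$, (R1) holds if $(\rho-1)(l_0+\bar l)\le W-\bar l$.

**Example 2.** Let $\underline\theta>0$ and $h_\theta(l)\propto\theta^{\,\beta\mathbf 1_{\{l>0\}}+l/\bar l}$ with $\beta\ge0$. This includes truncated gamma claims with a privately known scale. Assumption (A2) holds, and (R2) holds for every CARA utility.

### 2.1 Discussion of the Model

**Monotone Indemnities.** We require $y$ to be nondecreasing because an agent can conceal part of a loss. It is common to require also that $c$ be nonincreasing, so that she does not gain by enlarging a loss. Our solution has this property, so it also solves the problem with both restrictions.

**The Regularity Conditions.** Assumption (A1) holds for every log-concave density in our class. Condition (R1) restricts the shape of the score but not the dispersion of types. Conditions (R2) and (R3) allow any shape. Section 5.2 shows that, after a change of units, concavity of likelihood ratios can be exchanged for a stronger hazard rate condition.

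## 3 The Optimal Menu

For numbers $a$ and $b$, define the *virtual surplus* of a contract as
$$
\mathcal H(y;\theta,a,b)=\mathbb E_\theta\big[(a-b\,s_\theta(L))\,u(W-L+y(L))-y(L)\big].
$$

**Theorem 1.** *A regular economy has an optimal menu, unique up to null sets, with the following properties for some $\tau\in[\underline\theta,\bar\theta)$.*

1. *Types below $\tau$ are uninsured, and $U(\tau)=U_0(\tau)$. If $\tau>\underline\theta$, then $y_\tau=0$. Every type above $\tau$ receives a nonconstant contract, which she strictly prefers to no insurance and to the contract of any other type.*
2. *For $\theta\ge\tau$, the contract $y_\theta$ maximizes $\mathcal H(\cdot\,;\theta,a(\theta),b(\theta))$, where*
$$
U'=\mathbb E_\theta[u(c_\theta)s_\theta],\qquad (bf)'=-af,\qquad b(\bar\theta)=0. \tag{2}
$$
3. *Every indemnity satisfies $0\le I(l')-I(l)\le l'-l$ for $l<l'$. The premium is nondecreasing in the type. Type $\bar\theta$ is fully insured, and no other type is.*

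The proof has three steps.

**Step 1: Ironing across losses.** We maximize virtual surplus for given $(\theta,a,b)$.

**Step 2: Global incentive compatibility.** We integrate (2) downward from the highest type and show that the resulting contracts satisfy (IC).

**Step 3: Participation and optimality.** We choose the consumption of the highest type so that (IR) binds at the cutoff, and use $a$ and $b$ to bound the profit of every other menu.

### 3.1 Ironing across Losses

Fix one of the conditions (R1)–(R3) that holds. Under (R1) or (R3), redefine $u$ below $w=W-\bar l$ by setting
$$
\psi(c)=\psi(w)\exp\{\psi'(w)(c-w)/\psi(w)\}.
$$
Then $u$ is twice continuously differentiable on $\mathbb R$, $\psi$ is convex, and $u'$ maps onto $(0,\infty)$. We return to the original utility at the end of Section 3.3.

A *lower set* is a subset of $\mathcal L$ that contains every loss smaller than one of its elements. An *upper set* is the complement of a lower set.

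For $\omega=(\theta,a,b)$, let $z=a-bs_\theta$. Under (R1) or (R3), call $\omega$ *admissible* if $\inf z>0$. Under (R2), call it admissible if $\mathbb E[ze^{\gamma L}\mid B]$ has a positive infimum over lower sets $B$ of positive probability. In both cases the admissible set is open in $\Theta\times\mathbb R^2$, and raising $a$ preserves admissibility.

Given a contract, write
$$
\lambda=u'(c),\qquad g=z\lambda-1 .
$$
Thus $g(l)$ is the marginal virtual surplus of a payment at loss $l$.

We call the level sets of $y$ its *cells*. On a cell of positive probability, $\mathbb E[\,\cdot\mid y]$ is the average over that cell. Outside these cells, $y$ determines $L$ almost surely, because only countably many cells contain more than one point.

**Lemma 1 (Ironing).** *For admissible $\omega$, virtual surplus has an almost surely unique maximizer. A contract $y$ is this maximizer if and only if*
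$$
\mathbb E[g\mid y]=0,\qquad \mathbb E[g\,\phi(L)\mid y]\le0\ \text{ for all bounded nondecreasing }\phi. \tag{FOC}
$$
*Moreover:*

1. *The maximizer is locally Lipschitz in $\omega$ in the essential supremum norm. It increases with $a$ at a rate that is locally bounded away from zero, uniformly in the loss.*
2. *If $b\ge0$, it has a version with $0\le y(l')-y(l)\le l'-l$ for all $l<l'$.*

When $b\ge0$ we always use this continuous version, so $c$ is nonincreasing and $\lambda$ is nondecreasing.

Call a cell *ironed* if it has positive probability and $g$ is not almost surely zero on it. Outside ironed cells, $\psi(c)=a-bs$ almost surely.

**Lemma 2 (Location of Ironed Cells).** *Let $y$ be the maximizer at an admissible $\omega$ with $b\ge0$.*

1. *If (R1) holds and $c\ge W-\bar l$, only the cell containing $0$ can be ironed.*
2. *If $s$ is convex on $\mathcal L\setminus\{0\}$, only the cells containing $0$ or $\bar l$ can be ironed. If $s$ is convex on $\mathcal L$, only the cell containing $\bar l$ can be ironed.*

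Both lemmas are proved in Appendix A.

### 3.2 Global Incentive Compatibility

By Lemma 1, the equation $U=\mathbb E_\theta[u(c)]$, evaluated at the maximizer, determines $a$ as a locally Lipschitz function of $(\theta,U,b)$ on a relatively open set. Hence (2) is an ordinary differential equation for $(U,b)$. Its solutions are locally unique and depend continuously on terminal values.

A *path* with terminal consumption $x$ is a solution with $U(\bar\theta)=u(x)$. It begins with full insurance, $c_{\bar\theta}\equiv x$, and $a(\bar\theta)=\psi(x)$.

Along a path, $a(\theta)$ and $y_\theta(l)$ are locally Lipschitz in $\theta$ wherever $b>0$. By Fubini's theorem, almost every such type is a *differentiability point*: an interior type at which $a'$ exists and $\dot y(l)$ exists for almost every $l$.

**Lemma 3 (Rotation).** *Consider a differentiability point with $b>0$ and $b'<0$. Under (R1), suppose also that $c\ge W-\bar l$.*

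1. *The function $\dot y$ has the sign of a nondecreasing function of the loss, and $\mathbb E[\lambda\dot y]=0$. If $y$ is nonconstant, $\dot y$ is not almost surely zero.*
2. *Under (R1) or (R3), $a'\le0$.*

Part 1 says that a slightly higher report moves payments from small losses to large ones. Ironing works against this. A higher type puts more probability on the right end of an ironed cell, where marginal virtual surplus is negative, and this lowers the payment on the whole cell. The effect is harmless on the lowest cell. On the others, concavity of severity ratios offsets it.

Part 2 controls wealth effects. If $a$ is nonincreasing above $\theta$, then $bf=\int_\theta^{\bar\theta}af$ gives $b\le a\kappa$ at $\theta$. Since $\kappa'=-1-\kappa f'/f$,
$$
a>0\ \text{ and }\ 0\le b\le a\kappa\quad\Longrightarrow\quad -a-bf'/f\le\max\{-a,\,a\kappa'\}<0. \tag{3}
$$
On a path, $b'=-a-bf'/f$. The conclusion of Lemma 3 therefore restores its hypothesis, which leads to the next result.

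**Lemma 4 (Incentive Compatibility).** *Consider a path on $(\theta_1,\bar\theta]$. Under (R1), suppose that $U\ge U_0$ and $y_\theta$ is nonconstant throughout this interval.*

1. *On $(\theta_1,\bar\theta)$, we have $0<b\le a\kappa$ and $b'<0$.*
2. *For every $\hat\theta\in\Theta$, the payoff $\mathbb E_{\hat\theta}[u(c_\theta)]$ is nondecreasing in $\theta$ below $\hat\theta$ and nonincreasing above it. The monotonicity is strict on intervals of nonconstant contracts. Also, $y_\theta(0)$ is nonincreasing and $y_\theta(\bar l)$ is nondecreasing.*
3. *The path extends to a neighborhood of $\theta_1$ in $\Theta$.*

Appendix B proves Lemmas 3 and 4.

### 3.3 Participation and Optimality

It remains to select a path and to supply shadow prices for the excluded types. Appendix C does this.

**Lemma 5 (Cutoff).** *There are $\tau<\bar\theta$ and a path on $[\tau,\bar\theta]$ that, completed by $y_\theta=0$ below $\tau$, satisfies (IC), (IR) and part 1 of Theorem 1. Its shadow prices extend continuously to $\Theta$ so that:*

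1. *each $(\theta,a,b)$ is admissible and $y_\theta$ satisfies (FOC);*
2. *$b$ is nonnegative and Lipschitz, and $(bf)'+af\ge0$ below $\tau$.*

**Proof of Theorem 1.** Take the menu of Lemma 5. By (IR), $y_\theta(\bar l)\ge0$, so $c_\theta\ge W-\bar l$. Its payoffs and marginal utilities are therefore those of the original $u$. The proof that (FOC) is sufficient uses only a tangent inequality at $c_\theta$. Hence $y_\theta$ also uniquely maximizes virtual surplus for the original $u$.

Let $\tilde y$ be any menu satisfying (IC) and (IR), with indirect utility $V$. The function $V$ is the upper envelope of the uniformly Lipschitz, differentiable functions $\theta\mapsto\mathbb E_\theta[u(\tilde c_{\hat\theta})]$. It is thus Lipschitz, and
$$
V'(\theta)=\mathbb E_\theta[u(\tilde c_\theta)s_\theta]\quad\text{almost everywhere}. \tag{4}
$$
Comparing virtual surpluses gives
$$
\mathbb E_\theta[-\tilde y_\theta]-\mathbb E_\theta[-y_\theta]\le a(U-V)-b(U-V)'. \tag{5}
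$$
Multiply by $f$ and integrate by parts. The gain in profit from $\tilde y$ is at most
$$
b(\underline\theta)f(\underline\theta)\,(U-V)(\underline\theta)+\int_{\underline\theta}^{\tau}\big[(bf)'+af\big](U-V)\,d\theta .
$$
This is nonpositive, because $U=U_0\le V$ on $[\underline\theta,\tau]$. Equal profit requires equality in (5) for almost every type, and hence $\tilde y_\theta=y_\theta$ almost surely.

The first two claims in part 3 follow from Lemmas 1 and 4. Finally, suppose a type $\theta\ge\tau$ is fully insured. Then $y$ is strictly increasing, so $g=0$ and $a-bs$ is almost surely constant. This forces $b=0$, which occurs only at $\bar\theta$. ∎

## 4 Deductibles, Coinsurance and Limits

For a nonconstant contract, let
$$
D=\max\{l:I(l)=0\},\qquad M=\min\{l:I(l)=I(\bar l)\}.
$$
Thus $D$ is the deductible, $M$ is the loss at which the maximum payment is reached, and $D<M$. We allow $D=0$ and $M=\bar l$. Say that the contract follows the *sharing rule* at $l$ if
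$$
\frac1{u'(W-p-l+I(l))}=a(\theta)-b(\theta)s_\theta(l). \tag{6}
$$

**Theorem 2.** *In a regular economy, the optimal contract of any type $\theta\in(\tau,\bar\theta)$ has the following form.*

1. *Under (R1), it pays nothing up to $D$ and follows the sharing rule for all $l>D$.*
2. *If $s_\theta$ is convex on $\mathcal L$, it follows the sharing rule for all $l<M$ and is constant from $M$ on.*
3. *If $s_\theta$ is convex on $\mathcal L\setminus\{0\}$, it pays nothing up to $D$, follows the sharing rule for $D<l<M$, and is constant from $M$ on.*

*If $\mathcal L$ contains arbitrarily small positive losses and $s_\theta$ jumps at $0$, then $D>0$.*

The results of this section are proved in Appendix D. On an interval where (6) holds and the score is differentiable, the agent's marginal share of the loss is
$$
1-I'(l)=\frac{b(\theta)\,\partial_l s_\theta(l)}{\psi'(c(l))}.
$$
She bears more of a marginal loss when that loss is stronger evidence of a high type. Deductibles and limits appear because this share cannot exceed one. Part 1 applies to the cases in Example 1, and part 3 applies to Example 2.

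Limits do bind. Suppose that $\mathcal L=[0,\bar l]$, all scores are convex, $\psi$ is strictly convex, and $\tau>\underline\theta$. Then $M\to0$ as $\theta\downarrow\tau$. Otherwise, passing to the limit in (6) would equate the strictly convex function $\psi(W-l)$ with a concave function on an interval.

**Corollary 1 (Proportional Insurance).** *Suppose that (A1) holds, $u=\log$, and $h_\theta(l)\propto e^{\theta l}$. Then $I_\theta(l)=\alpha(\theta)l$, where $\alpha$ is zero below $\tau$, strictly increasing above $\tau$, and equal to one at $\bar\theta$.*

Under CARA, the set of insured types can be found without solving (2). Define
$$
Q_\theta(l)=\frac{\mathbb E_\theta[e^{\gamma L}\mathbf 1_{\{L\ge l\}}]}{\mathbb E_\theta[e^{\gamma L}]},\qquad
J(\theta,l)=Q_\theta(l)-\mathbb P_\theta(L\ge l)-\kappa(\theta)\,\partial_\theta Q_\theta(l).
$$

**Proposition 1 (Exclusion).** *In a regular economy satisfying (R2), type $\theta$ is uninsured if and only if $J(\theta,l)\le0$ for all $l$.*

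Here $Q_\theta(l)$ is an uninsured agent's marginal willingness to pay for a payment in the event $\{L\ge l\}$. The virtual value $J$ subtracts the actuarial cost and the information rent.

## 5 Extensions

### 5.1 Lotteries over Contracts

Suppose the insurer can assign a lottery over contracts, drawn independently of the loss. Consumption must still lie in a compact subset of the domain of $u$.

**Corollary 2.** *The menu of Theorem 1 remains uniquely optimal when lotteries are allowed.*

Indeed, (4) holds with utility averaged over the lottery, and (5) follows by averaging the virtual surplus inequality. Equality requires the lottery to select $y_\theta$ almost surely.

### 5.2 Other Likelihood Families

Drop the log-concavity requirement in (A2). Suppose instead that, for some $C\ge0$ and all $l<l'$,
$$
\dot s_\theta(l')-\dot s_\theta(l)\le C\,[s_\theta(l')-s_\theta(l)].
$$
Every smooth family on $[0,\bar l]$ with $\partial_ls_\theta>0$ satisfies this bound for some $C$. Let $C^*=C+\max_\theta[s_\theta(\bar l)-s_\theta(0)]$.

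**Corollary 3.** *Suppose that $\kappa'<-C^*\kappa$. Suppose also that either utility is CARA, or (A3) holds and $\kappa(\theta)s_\theta(\bar l)<1$ for all $\theta$. Then the economy is regular once types are relabeled as $\eta=e^{C^*\theta}$.*

For instance, if types are uniform on an interval shorter than $1/C^*$, the corollary covers every utility satisfying (A3). The proof is in Appendix E.

### 5.3 Failure of the First-Order Approach

The proof of Theorem 1 shows that the optimal menu also solves the *relaxed problem*, in which (IC) is replaced by the requirement that utility be Lipschitz and satisfy (4). Assumptions (A1)–(A3) alone do not guarantee this.

**Proposition 2.** *Let types be uniform on $[-3,3]$ and let $u(c)=-2^{-c}$. Let the losses $0,1,2$ have probabilities proportional to $1,1,e^\theta$. Then (A1)–(A3) hold, but the relaxed problem has an essentially unique solution, and that solution violates (IC).*

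In this economy the relaxed solution insures the lowest type and gives no coverage to the median type. Appendix E contains the calculation.

## 6 Conclusion

In regular economies, the monopoly insurance problem with random losses can be solved without leaving expected utility. The optimal menu comes from ironing across losses and integrating a differential equation across types. Whether it uses deductibles, coinsurance or limits depends on which losses are most informative about the type. The form of the optimum when nonlocal incentive constraints bind remains open.

## Appendix A: Proofs of Results in Section 3.1

**Proof of Lemma 1.** Let $n(t)=e^{\gamma t}$ under (R2), and $n(t)=1$ otherwise. Define
$$
G_\omega(l,t)=n(t)\,[z(l)u'(W-l+t)-1].
$$
Under (R2) this equals $z(l)u'(W-l)-e^{\gamma t}$. In every case, $-\partial_tG$ and $\partial_aG$ lie between positive constants when $t$ is bounded and $\omega$ is near a given admissible point. Admissibility also provides a locally uniform $Y$ such that $G(\cdot,t)\le0$ for $t\ge Y$, and $\mathbb E[G(L,t)\mathbf 1_B]\ge0$ for $t\le-Y$ and all lower sets $B$.

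*Existence.* We have
$$
\mathcal H(y)-\mathcal H(\min\{y,Y\})=\int_Y^\infty\frac{\mathbb E[G(L,t)\mathbf 1_{\{y>t\}}]}{n(t)}\,dt\le0,
$$
$$
\mathcal H(\max\{y,-Y\})-\mathcal H(y)=\int_{-\infty}^{-Y}\frac{\mathbb E[G(L,t)\mathbf 1_{\{y<t\}}]}{n(t)}\,dt\ge0.
$$
We may therefore restrict attention to $|y|\le Y$. Helly's selection theorem and dominated convergence give a maximizer.

*Necessity.* For continuously differentiable $\chi$, the function $y+\varepsilon\chi(y)$ is a contract when $|\varepsilon|$ is small. Hence $\mathbb E[g\chi(y)]=0$ for all such $\chi$, so $\mathbb E[g\mid y]=0$.

For an upper set $A$, the perturbation $y+\varepsilon\mathbf 1_A$ with $\varepsilon>0$ gives $\mathbb E[g\mathbf 1_A]\le0$. The set $A$ splits at most one cell, and $\mathbb E[g\mathbf 1_A\mid y]$ vanishes on all the others. Thus $\mathbb E[g\mathbf 1_A\mid y]\le0$. A bounded nondecreasing function is a constant plus a positive mixture of such indicators, which proves (FOC).

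*Sufficiency and uniqueness.* Let $N'=1/n$. The integrand of $\mathcal H$ is strictly concave in $N(y(l))$, with derivative $G(l,y(l))=n(y(l))g(l)$. If $y$ satisfies (FOC) and $\tilde y$ is any contract, then
$$
\mathcal H(\tilde y)-\mathcal H(y)\le\mathbb E\big[n(y)\,g\,(N(\tilde y)-N(y))\big]\le0 .
$$
The first inequality is strict unless $\tilde y=y$ almost surely.

*Part 1.* Let $y$ and $\hat y$ be the maximizers at nearby points $\omega$ and $\hat\omega$. Take rationals $t,\hat t\in[-Y-1,Y+1]$ for which $B=\{y\le t\}\cap\{\hat y\ge\hat t\}$ has positive probability. Apply (FOC) for $y$ to the upper set $\{\hat y\ge\hat t\}$, and (FOC) for $\hat y$ to the complement of $\{y\le t\}$. Since $G$ decreases in its second argument,
$$
\mathbb E_\theta[G_\omega(L,t)\mid B]\le0\le\mathbb E_{\hat\theta}[G_{\hat\omega}(L,\hat t)\mid B].
$$
These conditional expectations are Lipschitz in $\omega$, uniformly in $B$. Hence $\hat t-t\le C_1|\hat\omega-\omega|$. If $\hat\omega=(\theta,a-\varepsilon,b)$, the bounds on the derivatives of $G$ give $\hat t-t\le-C_2\varepsilon$. The constants $C_1,C_2>0$ are locally uniform.

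Discard the countably many null sets of the form $B$. At any remaining $l$, let $t\downarrow y(l)$ and $\hat t\uparrow\hat y(l)$. The same bounds then hold for $\hat y(l)-y(l)$. Exchanging $\omega$ and $\hat\omega$ completes the Lipschitz estimate.

*Part 2.* By (FOC), for almost every $l$ there are points $l_-\le l\le l_+$ in the cell of $l$ with
$$
g(l_-)\ge0\ge g(l_+). \tag{7}
$$
If two such losses $l<l'$ lie in different cells, then
$$
\psi(c(l))\ge\psi(c(l_+))\ge z(l_+)\ge z(l'_-)\ge\psi(c(l'_-))\ge\psi(c(l')).
$$
Within a cell, $c$ is decreasing. Thus $0\le y(l')-y(l)\le l'-l$ on a set of full measure. That set is dense in $\mathcal L$, and we extend $y$ by continuity. ∎

**Proof of Lemma 2.** Let $P$ be an ironed cell on which $y=t$. It contains points $l_1<l_2$ with $g(l_1)>0>g(l_2)$. Otherwise the smallest upper set containing $P\cap\{g>0\}$ would violate (FOC). The function
$$
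q(l)=a-bs(l)-\psi(W+t-l)
$$
has the sign of $g$ on $P$.

For part 1, suppose that $0\notin P$. The set $\{y<t\}$ has positive probability, so it contains a point $l_0$ with $g(l_0)\le0$. Then $q(l_0)<0$. For $l\le l_2$ we have $W+t-l\ge W-\bar l$, so (R1) makes $e^{Kl}\psi'(W+t-l)$ nondecreasing in $l$. It follows that $q$ is a convex function of $\ell_K$ on this range. This contradicts the signs $-,+,-$ at $l_0<l_1<l_2$.

For part 2, suppose that $\bar l\notin P$. The set $\{y>t\}$ contains a point $l_3$ with $g(l_3)\ge0$, and then $q(l_3)>0$. The signs $+,-,+$ at $l_1<l_2<l_3$ are impossible if $q$ is concave on these points. It is concave there if $s$ is convex on $\mathcal L$, or if $0\notin P$ and $s$ is convex on positive losses. ∎

## Appendix B: Proofs of Results in Section 3.2

We use Chebyshev's inequality: two nondecreasing functions of $L$ have nonnegative covariance under any probability measure. We also use a standard crossing property (Karlin, 1968).

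**Lemma 6.** *Let $\delta$ be bounded, not almost surely zero, and have the sign of a nondecreasing function. If $\mathbb E_\theta[\delta]\ge0$, then $\mathbb E_{\hat\theta}[\delta]>0$ for $\hat\theta>\theta$. If $\mathbb E_\theta[\delta]=0$, then also $\mathbb E_{\hat\theta}[\delta]<0$ for $\hat\theta<\theta$, and $\mathbb E_\theta[\delta s_\theta]>0$.*

**Proof.** The case $\delta\ge0$ almost surely is immediate. Otherwise $\{\delta<0\}$ is a lower set, $\{\delta>0\}$ is an upper set, and both have positive probability. Let $R$ be bounded, nondecreasing and not almost surely constant. Choose $r$ between its values on these two sets. Then $\delta(R-r)$ is nonnegative and not almost surely zero, so $\mathbb E_\theta[\delta R]>r\,\mathbb E_\theta[\delta]$. Apply this to $R=h_{\hat\theta}/h_\theta$ for $\hat\theta>\theta$, to $R=-h_{\hat\theta}/h_\theta$ for $\hat\theta<\theta$, and to $R=s_\theta$. ∎

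**Proof of Lemma 3.** After discarding a null set, each cell either has positive probability or is a single point with $g=0$. For a cell $P$ not containing $0$, let $l_P>0$ be the minimum of the support of the conditional distribution on $P$. By (FOC), $g$ has a nonnegative average on every lower part of $P$. Continuity at $l_P$ gives
$$
g(l_P)\ge0. \tag{8}
$$

*Step 1: The derivative of the contract.* If $l<l'$ lie in the same cell, the nonnegative function $\hat\theta\mapsto y_{\hat\theta}(l')-y_{\hat\theta}(l)$ vanishes at $\theta$. Its derivative is therefore zero whenever it exists. So $\dot y$ is almost surely a function of $y$.

Differentiate the identity $\mathbb E_\theta[g\chi(y)]=0$ along the path, using dominated convergence. The term $\mathbb E[g\chi'(y)\dot y]$ vanishes by (FOC), so $\mathbb E[\dot g+gs\mid y]=0$. Since $\dot g=\dot z\lambda-z\lambda^2\psi'(c)\dot y$, we obtain
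$$
\dot y=\frac{\mathbb E[\lambda\mid y]}{\Gamma}\,\xi,\qquad
\Gamma=\mathbb E[z\lambda^2\psi'(c)\mid y],\qquad
\xi=\frac{\mathbb E[\dot z\lambda+gs\mid y]}{\mathbb E[\lambda\mid y]} .
$$
Here $\Gamma>0$. Under (R1) and (R3) this holds because $z>0$. Under (R2), $\lambda\psi'(c)=\gamma$, so $\Gamma=\gamma$.

Differentiating $U=\mathbb E_\theta[u(c)]$ and comparing with (2) gives
$$
0=\mathbb E[\lambda\dot y]=\mathbb E[k\xi],\qquad k=\mathbb E[\lambda\mid y]^2/\Gamma. \tag{9}
$$

*Step 2: $\xi$ is nondecreasing.* Write $\dot z=\zeta-b's$, where $\zeta=a'-b\dot s$ is nondecreasing by (A2). Then
$$
\xi=\xi^\circ-b'\,\frac{\mathbb E[s\lambda\mid y]}{\mathbb E[\lambda\mid y]},\qquad
\xi^\circ=\frac{\mathbb E[\zeta\lambda+gs\mid y]}{\mathbb E[\lambda\mid y]}. \tag{10}
$$
By (FOC), $\mathbb E[gs\mid y]\le0$, so $\xi^\circ\le\sup_P\zeta$ on every cell $P$. We claim that $\xi^\circ\ge\zeta(l_P)$ on every cell $P$ not containing $0$.

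This is immediate if $P$ is not ironed. By Lemma 2, that covers (R1). In the other cases, let $\Delta=s-s(l_P)$, which is nonnegative almost surely on $P$. By (8) and the monotonicity of $\lambda$, we have $z(l_P)\lambda\ge1$ there. Hence
$$
g\ge(z-z(l_P))\lambda=-b\Delta\lambda .
$$
Concavity of $h_\theta(l)/h_\theta(l_P)$ in $\theta$ means that $\dot s-\dot s(l_P)+\Delta^2\le0$. Thus $\zeta\ge\zeta(l_P)+b\Delta^2$. Since $\mathbb E[g\mid P]=0$,
$$
\mathbb E[\zeta\lambda+gs\mid P]=\mathbb E[\zeta\lambda+g\Delta\mid P]\ge\zeta(l_P)\,\mathbb E[\lambda\mid P].
$$
This proves the claim, so $\xi^\circ$ is nondecreasing.

The remaining term of $\xi$ in (10) is nondecreasing because $b'<0$. If $y$ is nonconstant, that term is nonconstant, since the monotone function $s$ could have equal averages on all cells only by being almost surely constant. Part 1 follows.

*Step 3: Under (R1) or (R3), $k$ is nondecreasing.* Let the cell $P$ lie below the cell $P'$, and put $c_1=c(l_{P'})$. On $P$, (8) gives $z\ge\psi(c_1)$, and convexity gives $\psi'(c)\ge\psi'(c_1)$. Therefore
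$$
\Gamma|_P\ge\psi(c_1)\psi'(c_1)\,\mathbb E[\lambda\mid P]^2 .
$$
On $P'$ we have $\psi'(c)\le\psi'(c_1)$ and $\psi(c_1)\lambda\ge1$ almost surely. Also, $\mathbb E[g\lambda\mid P']\le0$ by (FOC). Since $z>0$,
$$
\Gamma|_{P'}\le\psi'(c_1)\,\mathbb E[(1+g)\lambda\mid P']\le\psi'(c_1)\,\mathbb E[\lambda\mid P']\le\psi(c_1)\psi'(c_1)\,\mathbb E[\lambda\mid P']^2 .
$$
Thus $k|_P\le k|_{P'}$. Chebyshev's inequality and (9) now give $\mathbb E[\xi]\le0$.

*Step 4: Under (R1) or (R3), $a'\le0$.* Fix a cell, and until further notice take all moments conditional on it. Chebyshev's inequality gives
$$
\mathbb E[\dot z\lambda]\ge\mathbb E[\dot z]\,\mathbb E[\lambda],\qquad 1=\mathbb E[z\lambda]\le\mathbb E[z]\,\mathbb E[\lambda].
$$
Applied to the distribution reweighted by $z$, it also gives $\mathbb E[z\lambda s]\ge\mathbb E[zs]/\mathbb E[z]$. Consequently,
$$
\mathbb E[gs]\ge\frac{\operatorname{Cov}(z,s)}{\mathbb E[z]}=-\frac{b\operatorname{Var}(s)}{\mathbb E[z]}\ge-b\operatorname{Var}(s)\,\mathbb E[\lambda].
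$$
We have shown that $\xi\ge\mathbb E[\dot z\mid y]-b\operatorname{Var}(s\mid y)$. Now take unconditional expectations and use (1):
$$
0\ge\mathbb E[\xi]\ge a'+b\operatorname{Var}(s)-b\,\mathbb E[\operatorname{Var}(s\mid y)]\ge a'. \qquad ∎
$$

**Proof of Lemma 4.** Under (R1), $U\ge U_0$ implies $y(\bar l)\ge0$. Hence $c\ge W-\bar l$ whenever $b\ge0$, as Lemmas 2 and 3 require.

*Part 1.* Under (R1) or (R3), $a=\mathbb E[z]>0$, so $b>0$ below $\bar\theta$. The function $b'$ is continuous and negative at $\bar\theta$. Suppose it has a largest zero $\theta_2>\theta_1$. By Lemma 3, $a$ is nonincreasing on $[\theta_2,\bar\theta]$, so $b\le a\kappa$ at $\theta_2$. Then (3) gives $b'(\theta_2)<0$, a contradiction. Therefore $b'<0$, $a$ is nonincreasing, and $b\le a\kappa$ throughout.

Under (R2), $\lambda=-\gamma u(c)$, so $\mathbb E[g]=0$ reads $aU-bU'=-1/\gamma$. It follows that $(bfU)'=f/\gamma$. Integrating from $\bar\theta$ gives
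$$
b=\frac{\kappa}{\mathbb E[\lambda]},\qquad a=\frac{1+b\,\mathbb E[\lambda s]}{\mathbb E[\lambda]}. \tag{11}
$$
Thus $b>0$, so $\lambda$ is nondecreasing and $\mathbb E[\lambda s]\ge0$. Hence $b\le a\kappa$, and (3) gives $b'<0$.

*Part 2.* Almost everywhere, the derivative of $\mathbb E_{\hat\theta}[u(c_\theta)]$ in $\theta$ is $\mathbb E_{\hat\theta}[\lambda\dot y]$. By Lemmas 3 and 6, it has the sign of $\hat\theta-\theta$, weakly in general and strictly when $y_\theta$ is nonconstant.

For almost every $\theta$, Lemma 3 gives $\dot y\le0$ on a lower set of positive probability. If $0$ is an atom, this says that $\dot y(0)\le0$. Otherwise, the $\nu$-average of $\dot y$ over $[0,\varepsilon]$ is nonpositive for all small $\varepsilon$. These averages are locally bounded, uniformly in $\varepsilon$. Integrating in $\theta$ and letting $\varepsilon\downarrow0$, Fatou's lemma shows that $y_\theta(0)$ is nonincreasing. The argument at $\bar l$ is symmetric.

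*Part 3.* By part 2, $c_\theta(0)\ge x\ge c_\theta(\bar l)$, so $|c_\theta-x|\le\bar l$. Thus $\lambda$ lies between positive constants.

Under (R1) or (R3), $\mathbb E[z\lambda]=1$ bounds $a$ from above, while $a\ge\psi(x)$ and $0\le b\le a\kappa$. Under (R3), $\inf z\ge a[1-\kappa s(\bar l)]$ is bounded away from zero. Under (R1), Lemma 2 and continuity give $g=0$ on the relatively open set $\{y>y(0)\}$, which contains $\bar l$. Hence
$$
\inf z=z(\bar l)=\psi(c(\bar l))\ge\psi(W-\bar l). \tag{12}
$$
Under (R2), (11) bounds $a$ and $b$. For every lower set $B$ of positive probability, (FOC) gives $\mathbb E[zu'(W-L)\mid B]\ge\mathbb E[e^{\gamma y}\mid B]$, which is bounded away from zero.

In every case $(\theta,a,b)$ stays in a compact subset of the admissible set, so the solution extends. ∎

## Appendix C: Proofs of Results in Section 3.3

**Proof of Lemma 5.**

*Step 1: Choice of the path.* Define $x_0<W$ by $u(x_0)=U_0(\bar\theta)$. For $x\in(x_0,W]$, let $\tau(x)$ be the infimum of the types $\theta$ such that the path exists on $[\theta,\bar\theta]$ with $U>U_0$ and nonconstant contracts throughout. Then $\tau(x)<\bar\theta$. Set $\tau(x_0)=\bar\theta$.

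By Lemma 4, or by local existence when $x=x_0$, the path is defined in a neighborhood of $\tau=\tau(x)$. Hence at least one of the following holds: $\tau=\underline\theta$, $U(\tau)=U_0(\tau)$, or $y_\tau$ is constant. Define disjoint subsets of $[x_0,W]$ by
$$
X_+=\{x:U(\tau)>U_0(\tau)\},
$$
$$
X_-=\{x:U(\tau)=U_0(\tau),\ \tau>\underline\theta,\ y_\tau\text{ is nonconstant}\}.
$$
We have $x_0\in X_-$. We also have $W\in X_+$, because Lemma 4 then gives $U(\tau)\ge u(W)>U_0(\tau)$. We show that both sets are relatively open.

Let $x\in X_-$. The function $\delta=u(c_\tau)-u(W-L)$ has the sign of $y_\tau$, and has mean zero under type $\tau$. Lemma 6 gives $(U-U_0)'(\tau)=\mathbb E_\tau[\delta s]>0$. So there is $\theta_2\in(\underline\theta,\tau)$ such that the path exists with nonconstant contracts on $[\theta_2,\bar\theta]$, and $U(\theta_2)<U_0(\theta_2)$. These properties persist for $x'$ near $x$. They force $\tau(x')>\theta_2$ and $x'\in X_-$.

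Let $x\in X_+$. For $x'$ near $x$, the path exists and has $U>U_0$ on $[\tau(x),\bar\theta]$. If $\tau(x')\ge\tau(x)$, then $x'\in X_+$. Otherwise $\tau(x)>\underline\theta$, so on the path for $x$ the contract of type $\tau(x)$ is a positive constant. On the path for $x'$ that type's contract is still everywhere positive. By Lemma 4, type $\tau(x')$ weakly prefers her own contract to it, so again $x'\in X_+$.

Since $[x_0,W]$ is connected, some $x$ belongs to neither set. For this $x$ we have $\tau<\bar\theta$ and $U(\tau)=U_0(\tau)$, and either $\tau=\underline\theta$ or $y_\tau=0$. Assign $y_\theta=0$ below $\tau$. Condition (IR) holds by construction. Lemma 4 gives (IC) and the strict preferences in part 1 of Theorem 1. If $\tau=\underline\theta$ the proof is complete, so assume that $\tau>\underline\theta$.

*Step 2: Excluded types under (R2) or (R3).* By Lemma 4, the path extends to all of $\Theta$ and is incentive compatible. For $\theta<\tau$, let $\delta=u(c_\theta)-u(W-L)$ on the extended path. Since $y_\tau=0$, we have $\mathbb E_\theta[\delta]\ge0\ge\mathbb E_\tau[\delta]$. Lemma 6 forces $y_\theta=0$. The extended path therefore supplies the shadow prices, with $(bf)'+af=0$.

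*Step 3: Excluded types under (R1).* For $\theta\le\tau$, write $\lambda(l)=u'(W-l)$, $\bar\lambda=\lambda(\bar l)$, and $\sigma=s(\bar l)-s\ge0$. Define
$$
b=\frac{\mathbb E[1-\lambda/\bar\lambda]}{\mathbb E[\sigma\lambda]}>0,\qquad a=\frac1{\bar\lambda}+b\,s(\bar l).
$$
These are the unique values for which $\mathbb E[g]=0$ and $g(\bar l)=0$ at $y=0$. By (12) and continuity, they agree with the path at $\tau$. They are continuously differentiable in $\theta$, and admissible because $z=1/\bar\lambda+b\sigma$.

As in Lemma 2, the function $z(l)-\psi(W-l)$ is convex in $\ell_K$. It vanishes at $\bar l$, so $\{g>0\}$ is a lower set. Together with $\mathbb E[g]=0$, this gives (FOC).

Differentiating $\mathbb E[g]=0$ yields
$$
b'\,\mathbb E[\sigma\lambda]=-b\,\mathbb E[\dot\sigma\lambda]-\mathbb E[gs]\ge0,
$$
by (A2) and (FOC). Also, $\dot s(\bar l)\le\mathbb E[\dot s]<0$. Hence $a/b=1/(\bar\lambda b)+s(\bar l)$ is nonincreasing, and
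$$
\frac{a(\theta)}{b(\theta)}\ge\frac{a(\tau)}{b(\tau)}\ge\frac1{\kappa(\tau)}\ge\frac1{\kappa(\theta)} .
$$
By (3), $(bf)'+af=f\,(b'+a+bf'/f)>0$. ∎

## Appendix D: Proofs of Results in Section 4

**Proof of Theorem 2.** In the three cases, Lemma 2 shows that no ironed cell meets, respectively,
$$
\{y>y(0)\},\qquad\{y<y(\bar l)\},\qquad\{y(0)<y<y(\bar l)\}.
$$
So $g=0$ almost surely on the relevant set. That set is relatively open, $\nu$ has full support, and $g$ is continuous except possibly at an atom at zero. Thus $g=0$ everywhere on the set, which is (6).

For the last claim, suppose that $D=0$. Then $\{0\}$ is a cell and an atom, so $g(0)=0$. Since $b>0$, $c$ is continuous and $s$ jumps at zero, $g(l)<0$ for all small $l>0$. This contradicts (7), because $0<l_-\le l$ for such losses. ∎

**Proof of Corollary 1.** Condition (R1) holds with $K=0$, and the score is affine. Since $D<M$, parts 1 and 2 of Theorem 2 together give (6) at every loss. As $\psi(c)=c$, the indemnity is linear. Its slope is nondecreasing in the type by Lemma 4. It is strictly increasing above $\tau$, because two distinct contracts with the same slope cannot both be chosen. ∎

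**Proof of Proposition 1.** Under (R2) the optimal menu is a path on all of $\Theta$. Fix $\theta$ and consider the constant contract that gives utility $U(\theta)$. For this contract, $\mathbb E[\lambda]=-\gamma U(\theta)$, so the value of $b$ on the path is $\kappa/\mathbb E[\lambda]$ by (11). Choose $\hat a$ so that $\mathbb E[g]=0$ at $(\theta,\hat a,b)$. Then
$$
g=\frac{e^{\gamma L}}{\mathbb E[e^{\gamma L}]}\left[1-\kappa\left(s-\frac{\mathbb E[se^{\gamma L}]}{\mathbb E[e^{\gamma L}]}\right)\right]-1,
\qquad \mathbb E[g\mathbf 1_{\{L\ge l\}}]=J(\theta,l).
$$
If $y_\theta$ is constant, then $a=\hat a$, and (FOC) gives $J\le0$.

Conversely, if $J\le0$, the constant contract satisfies (FOC) at $(\theta,\hat a,b)$. This point is admissible, because $\mathbb E[z\lambda\mid B]\ge1$ for all lower sets $B$ of positive probability. Utility is strictly increasing in $a$, so $\hat a=a$ and $y_\theta$ is constant.

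Finally, the only constant contract that can occur in the optimal menu is zero. ∎

## Appendix E: Proofs of Results in Section 5

**Proof of Corollary 3.** For $l<l'$, let $R(\theta)=h_\theta(l')/h_\theta(l)$ and $\Delta=s_\theta(l')-s_\theta(l)$. Then
$$
R''=R(\dot\Delta+\Delta^2)\le C^*R',\qquad \frac{d^2R}{d\eta^2}=\frac{R''-C^*R'}{(C^*\eta)^2}\le0 .
$$
All likelihood ratios are therefore nondecreasing and concave in $\eta$, and hence log-concave. The inverse hazard rate of $\eta$ is $C^*e^{C^*\theta}\kappa(\theta)$, which has a negative derivative. The product of the inverse hazard rate and the score is unchanged by relabeling. So (A1)–(A3) hold, together with (R2) or (R3). ∎

**Proof of Proposition 2.** Assumptions (A1)–(A3) are immediate. We use the notion of admissibility defined for (R2). Lemma 1 and equation (11) require only CARA, and not concavity of severity ratios.

Along any path, $|U'/U|\le\sup|s|$, and consumption varies by at most $\bar l$ within a contract. Consumption is therefore bounded, and the argument for part 3 of Lemma 4 extends the path to all of $\Theta$. Adding a constant $t$ to every contract and multiplying $a$ and $b$ by $e^{\gamma t}$ gives another path. We can thus arrange that $U(\underline\theta)=U_0(\underline\theta)$.

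The crossing argument in Lemma 6 gives $(U-U_0)'\ge-\sup|s|\cdot|U-U_0|$. By Gronwall's inequality, (IR) holds. Integrating (5) then shows that this path is the essentially unique solution of the relaxed problem.

The proof of Proposition 1 shows that $y_\theta$ is constant exactly when $J(\theta,\cdot)\le0$. With $v=e^\theta$, we have $J(\theta,0)=0$ and
$$
J(\theta,1)=\frac{1+3v}{(2+v)(3+4v)}-\frac{4v(3-\theta)}{(3+4v)^2},
$$
$$
J(\theta,2)=\frac{5v}{(2+v)(3+4v)}-\frac{12v(3-\theta)}{(3+4v)^2}.
$$
At $\theta=0$ these equal $-8/147$ and $-73/147$, so $y_0$ is constant. At $\theta=-3$ we have $v<1/20$, so
$$
J(-3,1)>\frac1{2.05\cdot3.2}-\frac{1.2}{9}>0,
$$
and $y_{-3}$ is nonconstant.

If type $-3$ weakly prefers $y_{-3}$ to $y_0$, Lemma 6 implies that type $0$ strictly prefers $y_{-3}$ to $y_0$. Hence (IC) fails. The strict inequalities persist near both types, so changing the menu on a null set cannot restore it. ∎
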